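# A short proof of the existence and uniqueness of the Markov trace in type $E_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Green's theorem that the tower of Temperley–Lieb algebras of type $E_n$ carries a unique Markov trace with nonzero parameter. Existence follows by counting solutions of linear equations over $\mathbb F_2$, and uniqueness from a single lemma about periodic words. The same two tools show that tom Dieck's diagrams compute the trace, that his representation is faithful, and that the trace yields the leading Kazhdan–Lusztig coefficients for fully commutative elements.

## 1. Introduction

The Jones polynomial arises from a Markov trace on the Temperley–Lieb algebras of type $A$ [9]. Analogous algebras $TL(E_n)$ were studied by Graham [4] and Fan [2]. They were represented by diagrams by tom Dieck [1], who asserted that his diagrams define a Markov trace. Green [7, Theorem 8.11] proved this, together with uniqueness, and our purpose is to give a simpler proof of his theorem. The notation is explained in §2 and §5.

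**Theorem 1.1.**

(i) *For each $n\ge6$, there is a unique trace $\operatorname{tr}$ on $TL_K(E_n)$ such that $\operatorname{tr}(b_A)=\delta^{-\#A}$ for all independent sets $A$ of vertices.*

(ii) *These traces form a Markov trace with parameter $\delta^{-1}$, and there is no other Markov trace with nonzero parameter.*

(iii) *We have $\operatorname{tr}=\delta^{-n}\,\tau^\bullet\circ\rho$, where $\rho$ is tom Dieck's representation and $\tau^\bullet$ sends a diagram of content $c$ to $\delta^c$.*

The parameter $0$ is tacitly excluded in [7]. This is necessary, because the homomorphism sending every generator to zero is a Markov trace with parameter $0$. Our proof shows that it is the only one.

In [7], existence is obtained from the diagram calculus, uniqueness rests on Fan's theory of cells and the $\mathbf a$-function, and (i) uses Fan's semisimplicity theorem. Our proof of (i) and (ii), in §3 and §4, uses nothing beyond the defining relations. The existence argument works for any simply laced Coxeter graph and gives a closed formula for the trace. Part (iii) is a quick consequence of (i).

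We also reprove the two applications in [7].

**Theorem 1.2.** *The representation $\rho$ is faithful.*

**Theorem 1.3.** *Let $x,y\in W(E_n)$ be fully commutative. When $\operatorname{tr}(b_xb_{y^{-1}})$ is expanded in powers of $v^{-1}$, the coefficient of $v^{-1}$ is the symmetrized Kazhdan–Lusztig coefficient $\tilde\mu(x,y)$.*

For these we quote only the standard facts listed at the start of §6. We do not use cellular structures or the theory of generalized Jones traces from [6].

Several of the ideas have antecedents. The matrices of §4 are modelled on the Potts representation of Temperley and Lieb [13] and its Heisenberg group form in the work of Goldschmidt and Jones [3]. Green [5] interpreted the exponents of $\delta$ in structure constants as dimensions of kernels. Counting letters along the arms of the graph, as in §3, is in the spirit of the finiteness arguments of Fan [2] and Stembridge [12]; for related work on cyclic words, see [11]. Other borrowings are noted where they occur.

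## 2. The algebras $TL(E_n)$ and their traces

For $n\ge 6$, the graph $E_n$ has vertex set $S=\{0,1,\dots,n-1\}$. It consists of the path $1,2,\dots,n-1$ and an edge joining $0$ to $3$. We write $s\sim t$ if $s$ and $t$ are neighbours. A set of vertices is *independent* if no two of them are neighbours.

Let $\mathcal A=\mathbb Z[v,v^{-1}]$ and $\delta=v+v^{-1}$. The unital $\mathcal A$-algebra $TL(E_n)$ has generators $b_s$ for $s\in S$, and relations
$$
b_s^2=\delta b_s,\qquad b_sb_t=b_tb_s\ \ (s\not\sim t),\qquad b_sb_tb_s=b_s\ \ (s\sim t). \tag{1}
$$
For a word $w=s_1\cdots s_k$ in $S$, put $b_w=b_{s_1}\cdots b_{s_k}$. For an independent set $A$, put $b_A=\prod_{s\in A}b_s$.

Fix a field $K\supset\mathcal A$. Let $TL_K(E_n)=K\otimes_{\mathcal A}TL(E_n)$, and let $TL_K(E_\infty)$ be the direct limit under the maps $b_s\mapsto b_s$.

**Definition 2.1.** A *trace* is a linear functional $\tau$ satisfying $\tau(hh')=\tau(h'h)$. A *Markov trace with parameter $z\in K$* is a trace on $TL_K(E_\infty)$ such that $\tau(1)=1$ and $\tau(hb_n)=z\tau(h)$ for all $n\ge6$ and $h\in TL_K(E_n)$.

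**Definition 2.2.** An *$s$-gap* in a word is the segment strictly between two consecutive occurrences of $s$. It is *thin* if at most one of its letters, counted with multiplicity, is a neighbour of $s$.

A word with a thin gap can be shortened. Indeed, if $u$ and $u'$ contain neither $s$ nor a neighbour of $s$, and $t\sim s$, then (1) gives
$$
b_{sus}=\delta\, b_{us},\qquad b_{sutu's}=b_{uu's}. \tag{2}
$$

## 3. Reduction of cyclic words

The following lemma is the combinatorial core of the paper.

**Lemma 3.1.** *Every doubly infinite periodic word in the vertices of $E_n$ has a thin gap.*

*Proof.* Suppose that no gap is thin. For $s\ne3$, let $s^-$ be the neighbour of $s$ in the direction of $3$, and let $s^+$ be its other neighbour, if there is one.

Every $s$-gap contains $s^-$, by induction from the end of the arm. Otherwise the gap would contain $s^+$ twice, hence an $s^+$-gap, and hence an occurrence of $s$. It follows that $3$ occurs in the word, and that an $s^-$-gap contains $s$ at most once. In particular, every $3$-gap contains at least two of the three letters $0,2,4$.

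Suppose that $s$ occurs in each of $r\ge2$ consecutive $s^-$-gaps. These occurrences bound $r-1$ consecutive $s$-gaps, each containing $s^-$ just once. So $s^+$ exists and occurs in each of them. Repeating this argument along each arm shows that

- $0$ does not occur in two consecutive $3$-gaps;
- $2$ does not occur in three consecutive $3$-gaps;
- $4$ does not occur in every $3$-gap.

Choose a $3$-gap without $4$. It contains $0$ and $2$. The $3$-gaps on either side of it cannot contain $0$, so both contain $2$. Thus $2$ occurs in three consecutive $3$-gaps, a contradiction. ∎

Let $M$ be the monoid defined by the relations (1) with $\delta=1$. Call two words *conjugate* if they are connected by a sequence of relations of $M$ and rotations $uu'\mapsto u'u$. A letter of a word is *isolated* if none of its neighbours occurs in the word.

**Proposition 3.2.** *Every word is conjugate to a word of distinct, pairwise nonadjacent letters. Hence a trace on $TL_K(E_n)$ is determined by its values on the elements $b_A$.*

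*Proof.* Let $w$ be a shortest word in its conjugacy class. By (2), no rotation of $w$ has a thin gap. In particular, each isolated letter occurs only once, so it suffices to show that all letters are isolated.

If they are not, erase the isolated letters and repeat what remains periodically. Lemma 3.1 gives a thin $s$-gap, and none of the erased letters is a neighbour of $s$. If $s$ occurred twice in $w$, some rotation of $w$ would therefore have a thin gap. So $s$ occurs once, and $w$ has a rotation $su$ in which exactly one letter of $u$ is a neighbour of $s$. Now $su$ is conjugate to $ssu$, and thus to $sus$. By (2), the last word can be shortened by two letters, which contradicts the choice of $w$.

For the second assertion, each step of a conjugation multiplies the value of a trace by $1$ or $\delta^{\pm1}$, and the factor does not depend on the trace. ∎

## 4. Construction and uniqueness of the Markov trace

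Let $V=\mathbb F_2^S\oplus\mathbb F_2^S$, and let $\{e_s\}$ be the standard basis of $\mathbb F_2^S$. Define vectors $\alpha_s\in V$ and linear forms $f_s$ on $V$ by
$$
\alpha_s=\Big(\sum_{t\sim s}e_t,\ e_s\Big),\qquad f_s(p,q)=p_s .
$$
The $\alpha_s$ are linearly independent, and $f_s(\alpha_t)=1$ if and only if $s\sim t$.

**Definition 4.1.** On the real vector space with basis $\{[\xi]:\xi\in V\}$, define
$$
B_s[\xi]=\begin{cases}[\xi]+[\xi+\alpha_s]&\text{if }f_s(\xi)=0,\\ 0&\text{otherwise.}\end{cases}
$$
For $w=s_1\cdots s_k$, put $B_w=B_{s_1}\cdots B_{s_k}$.

**Lemma 4.2.** *The matrices $B_s$ are symmetric and satisfy (1) with $\delta=2$.*

*Proof.* Symmetry and the relation $B_s^2=2B_s$ hold because $f_s(\alpha_s)=0$.

Let $s\ne t$ be nonadjacent. Both $B_sB_t$ and $B_tB_s$ send $[\xi]$ to $[\xi]+[\xi+\alpha_s]+[\xi+\alpha_t]+[\xi+\alpha_s+\alpha_t]$ if $f_s(\xi)=f_t(\xi)=0$, and to zero otherwise.

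Let $s\sim t$. If $f_s(\xi)=1$, both $B_sB_tB_s$ and $B_s$ kill $[\xi]$, so assume $f_s(\xi)=0$. Exactly one $\eta\in\{\xi,\xi+\alpha_s\}$ has $f_t(\eta)=0$. Since $f_s(\eta+\alpha_t)=1$, we obtain
$$
B_sB_tB_s[\xi]=B_s\big([\eta]+[\eta+\alpha_t]\big)=B_s[\eta]=B_s[\xi].\qquad∎
$$

The matrix trace of $B_w$ counts the *closed walks of type $w$*. These are the sequences $(\xi_0,\dots,\xi_k)$ in $V$ such that
$$
\xi_k=\xi_0,\qquad f_{s_j}(\xi_{j-1})=0,\qquad \xi_j-\xi_{j-1}\in\mathbb F_2\alpha_{s_j}\qquad(1\le j\le k).
$$
The conditions are linear, so the closed walks form a vector space over $\mathbb F_2$. There is therefore an integer $\nu(w)$ with
$$
|V|^{-1}\operatorname{Tr}B_w=2^{\nu(w)}. \tag{3}
$$
This allows us to replace $2$ by $\delta$.

**Lemma 4.3.** *If $w'$ is obtained by inserting a letter $s$ into $w$, then $\nu(w')\ge\nu(w)-1$. Equality holds if $s$ does not occur in $w$.*

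*Proof.* The closed walks of type $w'$ that stand still at the new letter correspond to the closed walks of type $w$ satisfying one further equation $f_s(\xi_j)=0$. This proves the inequality.

Suppose that $s$ does not occur in $w$. By the independence of the $\alpha_t$, every closed walk of type $w'$ stands still at $s$. The further equation is not redundant, since it fails for the constant walk at $(e_s,0)$. ∎

*Proof of Theorem 1.1 (i) and (ii).* By Lemma 4.2 and (3), replacing $s$ by $ss$ in a word increases $\nu$ by one. The other two relations of $M$ preserve $\nu$, as do rotations. Hence
$$
\operatorname{tr}(b_w)=\delta^{\nu(w)} \tag{4}
$$
defines a trace on $TL_K(E_n)$, and $\operatorname{tr}(1)=1$. By Lemma 4.3, we have $\operatorname{tr}(b_wb_s)=\delta^{-1}\operatorname{tr}(b_w)$ whenever $s$ does not occur in $w$. In particular, $\operatorname{tr}(b_A)=\delta^{-\#A}$. Proposition 3.2 now proves (i), and shows that the traces for different $n$ are compatible. They therefore form a Markov trace with parameter $\delta^{-1}$.

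Let $\tau$ be any Markov trace, with parameter $z$. We evaluate $\tau(b_A)$ by sliding vertices along edges, as in [7, §5 and §8]. Suppose that $s\sim t$, and that $C\cup\{s\}$ and $C\cup\{t\}$ are independent. Then
$$
\tau(b_Cb_s)=\tau(b_Cb_sb_tb_s)=\delta\,\tau(b_Cb_sb_t)=\tau(b_Cb_tb_sb_t)=\tau(b_Cb_t). \tag{5}
$$
So $\tau(b_A)$ is unchanged when a vertex of $A$ slides along an edge, provided that the set stays independent.

The slides $\{1\}\to\{2\}\to\{3\}$, $\{0\}\to\{3\}$ and $\{0,2\}\to\{0,1\}\to\{3,1\}$ show that a nonempty $A$ may be assumed to have largest element at least $3$. That element can then slide upwards until it is at least $6$, where the Markov condition removes it at the cost of a factor $z$. By induction, $\tau(b_A)=z^{\#A}$. By Proposition 3.2, $\tau$ is determined by $z$.

Finally, (5) gives $z=\tau(b_6)=\delta\,\tau(b_6b_7)=\delta z^2$. Thus $z=0$ or $z=\delta^{-1}$. ∎

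**Remark 4.4.** The construction (4) applies to any finite simple graph, and it can be made explicit. Write $\xi_0=(p,q)$ and $\xi_j-\xi_{j-1}=\varepsilon_j\alpha_{s_j}$. Then $q$ is arbitrary, and the equations for a closed walk are
$$
p_{s_j}+\sum_{i<j,\ s_i\sim s_j}\varepsilon_i=0\quad(1\le j\le k),\qquad \sum_{j:\ s_j=s}\varepsilon_j=0\quad(s\in S).
$$
If this system has rank $r$ over $\mathbb F_2$, then $\operatorname{tr}(b_{s_1}\cdots b_{s_k})=\delta^{k-r}$.

## 5. Computing the trace with diagrams

We recall tom Dieck's calculus [1] in the form used in [7, §7]. Take a Temperley–Lieb diagram on $n$ strands, with closed loops allowed. Colour its regions alternately white and black, with the leftmost region white. A *pillar diagram* is obtained by placing finitely many dots, called pillars, in the black regions.

The algebra $\mathcal P_n$ is spanned over $\mathcal A$ by isotopy classes of pillar diagrams, multiplied by stacking, subject to the following relations.

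- **(D1)** A loop enclosing no pillar may be erased at the cost of a factor $\delta$. A loop enclosing one pillar may be erased together with that pillar. Nested loops are removed from the inside outwards.
- **(D2)** In a region with at least two pillars, one pillar may be erased at the cost of a factor $\delta$.
- **(D3)** If two arcs face each other across a white region, each with its own pillar behind it, then they may be joined by a black band and the two pillars merged into one.

The homomorphism $\rho:TL(E_n)\to\mathcal P_n$ sends $b_s$, for $s\ge1$, to the usual cup and cap on strands $s$ and $s+1$. It sends $b_0$ to the identity diagram with one pillar between strands $3$ and $4$.

**Definition 5.1.** Close a pillar diagram $D$ by joining its top to its bottom around the right-hand side. The *content* $c(D)$ is a sum over the bounded regions of the closure, in which a region with no pillars contributes $1$, and a region with $j\geq 1$ pillars contributes $j-1$. Equivalently,
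$$
c(D)=r+p-2m,
$$
where the closure has $r$ bounded regions, $p$ pillars, and $m$ regions containing a pillar.

The first half of the next proof is a condensed form of the check made in [7, §8].

*Proof of Theorem 1.1 (iii).* The rule $\tau^\bullet(D)=\delta^{c(D)}$ visibly respects (D1) and (D2). Consider (D3) in the closure. If the band joins two different black regions, it joins two different loops and does not separate the white region. Then $r$, $p$ and $m$ each fall by one. If the band joins a black region to itself, it cuts the white region in two, by the Jordan curve theorem. Then $r$ rises by one, $p$ falls by one, and $m$ is unchanged. In both cases the content is preserved.

Thus $\tau^\bullet$ is well defined on $\mathcal P_n$. It is a trace, because $DD'$ and $D'D$ have isotopic closures.

The identity diagram has content $n$. In the closure of $\rho(b_A)$, each nonzero element of $A$ merges two loops into one, and the element $0$, if present, puts a pillar in an empty region. The content is therefore $n-\#A$. After extending scalars to $K$, part (i) gives $\delta^{-n}\tau^\bullet\circ\rho=\operatorname{tr}$. ∎

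## 6. Star operations

Theorem 1.1 is now proved, and we prepare for the applications. Let $W=W(E_n)$ be the Coxeter group, with length function $\ell$ and left and right descent sets $\mathcal L(x)$ and $\mathcal R(x)$. Let $W_c$ be the set of *fully commutative* elements, whose reduced words are all related by commutations. We quote three standard results.

**(A)** A word is a reduced word for an element of $W_c$ if and only if it has no thin gap. This is the simply laced case of Stembridge's heap criterion [12].

**(B)** For $x\in W_c$, put $b_x=b_w$, where $w$ is any reduced word for $x$. These elements form an $\mathcal A$-basis of $TL(E_n)$ [2, §2.2; 4].

Let $\mu(x,y)$ be the coefficient of $q^{(\ell(y)-\ell(x)-1)/2}$ in the Kazhdan–Lusztig polynomial $P_{x,y}$. Put $\tilde\mu(x,y)=\mu(x,y)$ if $x\le y$, and $\tilde\mu(x,y)=\mu(y,x)$ otherwise. If $s\sim t$ and exactly one of $s,t$ lies in $\mathcal L(x)$, then ${}^*x$ denotes the unique element of $\{sx,tx\}$ with the same property.

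**(C)** If $x<y$ and $\ell(y)-\ell(x)=1$, then $\mu(x,y)=1$. If $x<y$, $\ell(y)-\ell(x)>1$ and $\mu(x,y)\ne0$, then $\ell(y)-\ell(x)\ge3$, $\mathcal L(y)\subseteq\mathcal L(x)$ and $\mathcal R(y)\subseteq\mathcal R(x)$. If ${}^*x$ and ${}^*y$ are defined for the same pair $\{s,t\}$, then $\tilde\mu({}^*x,{}^*y)=\tilde\mu(x,y)$, and likewise on the right [10, §2 and Theorem 4.2].

For $x\in W_c$, we have $s\in\mathcal L(x)$ exactly when $s$ occurs in a reduced word for $x$ before all of its neighbours. Descent sets are therefore independent. A *commuting product* is the product in $W$ of an independent set. Each left-handed statement below has a right-handed version, obtained by reversing words.

**Lemma 6.1.** *Let $x\in W_c$ have reduced word $w$, and let $s\in S$.*

(i) *If $s\notin\mathcal L(x)$, then either $sw$ is a reduced word for an element of $W_c$, or $b_sb_x=b_{w'}$, where $w'$ is $w$ with one letter deleted.*

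(ii) *We have $s\in\mathcal L(x)$ if and only if $b_sb_x=\delta b_x$.*

(iii) *If $s\in\mathcal L(x)$ and $t\sim s$, then ${}^*x\in W_c$, $t\in\mathcal L({}^*x)$, $b_tb_x=b_{{}^*x}$ and $b_sb_{{}^*x}=b_x$.*

*Proof.* In (i), only the first $s$-gap of $sw$ can be thin, and it contains a neighbour of $s$. Now apply (A) and (2).

In the situation of (i), repeated use of (2) shows that $b_sb_x$ is a multiple of some $b_y$ with $\ell(y)\ne\ell(x)$. Together with (B), this proves the nontrivial implication in (ii).

For (iii), take $w=su$. If $t\in\mathcal L(sx)$, then ${}^*x=sx$. Otherwise $tsu$ has no thin gap, and ${}^*x=tx$. In both cases the assertions follow from (1). ∎

The next result is due to Fan [2, Lemma 4.3.1]. We derive it from Lemma 3.1 by reflecting a word in its two ends.

**Lemma 6.2.** *If $x\in W_c$ is not a commuting product, then some reduced word for $x$ begins with $st$ or ends with $ts$, where $s\sim t$.*

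*Proof.* Isolated letters commute with all the others, so we may assume that there are none. Then $x$ has a reduced word $pur$, where $p$ lists $\mathcal L(x)$ and $r$ lists $\mathcal R(x)$. Let $\bar u$ be the reverse of $u$. By Lemma 3.1, the word with period $pur\bar u$ has a thin $t$-gap for some $t$.

The segments $pur$ and $r\bar up$ are reduced words for $x$ and $x^{-1}$, so they have no thin gaps. Our gap must therefore contain a whole copy of $p$ or of $r$; by symmetry, say $p$. Then $t\notin\mathcal L(x)$, so the part $pg$ of $pur$ preceding the first $t$ contains a neighbour of $t$.

The neighbours of $t$ in the gap are those in $p$, together with two copies of those in $g$. Hence $g$ contains none, and $p$ contains exactly one, say $s$. We can now commute $s$ and then $t$ to the front. ∎

**Definition 6.3.** Let $x,y\in W_c$, $s\in\mathcal L(x)\cap\mathcal L(y)$ and $t\sim s$. We call the passage from $(x,y)$ to $({}^*x,{}^*y)$, or its right-handed version, a *move*. Moves are reversible, by Lemma 6.1 (iii).

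A pair in $W_c$ is a *covering pair* if deleting one letter from a reduced word for one member leaves a reduced word for the other. A pair is *linked* if a sequence of moves, possibly empty, takes it to a covering pair.

**Lemma 6.4.** *If $x,y\in W_c$ are distinct, then a sequence of moves takes $(x,y)$ to a pair whose left or right descent sets differ.*

*Proof.* First, every $m\in M$ satisfies $m^{k+1}=m^k$ for all large $k$. This holds for idempotents, and it passes from $ac$ to $ca$ because $(ca)^{k+1}=c(ac)^ka$. By Proposition 3.2, it holds throughout $M$.

By (B), we may regard $W_c$ as a subset of $M$. All products in this proof are taken in $M$. By Lemma 6.1 (iii), moves preserve the ideals $MxM$ and $MyM$.

Suppose that the descent sets agree after every sequence of moves. Then Lemma 6.2 lets us shorten either member by moves until it is a commuting product. We may thus assume that $x$ is a commuting product, and equality of descent sets gives $xy=yx=y$. Further moves lead to a pair $(x',y')$ in which $y'$ is a commuting product, so that $x'=y'x'$. It follows that $x\in MyM$, say $x=ayc$.

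We finish with a standard cancellation from semigroup theory. Since $x=ax(yc)$, we have $x=a^kx(yc)^k$ for all $k$. Taking $k$ large gives $x=x(yc)=yc$. Hence $x=yxc$, so $x=y^kxc^k$ for all $k$. Taking $k$ large gives $x=yx=y$, a contradiction. ∎

**Lemma 6.5.** *Let $x\in W_c$.*

(i) *If $w$ is obtained by deleting one letter from a reduced word for $x$, then $b_w=b_y$ for some $y\in W_c$ linked to $x$.*

(ii) *If $s\notin\mathcal L(x)$, then $b_sb_x=b_y$ for some $y\in W_c$ linked to $x$.*

*Proof.* Part (ii) follows from (i) and Lemma 6.1 (i). We prove (i) by induction on $\ell(x)$.

If $w$ has no thin gap, we obtain a covering pair. Otherwise $x$ is not a commuting product. By Lemma 6.2 and symmetry, we may assume after commutations that the word for $x$ is $stu$, with $s\sim t$. The deleted letter is not the first, because $tu$ has no thin gap.

Suppose that $w=stu'$, with the deletion made in $u$. By induction, $b_{tu'}=b_{y'}$ for some $y'$ linked to $sx$. Lemma 6.1 (ii) gives $t\in\mathcal L(y')$. A move therefore takes $(sx,y')$ to a pair $(x,y)$ with $b_y=b_sb_{y'}=b_w$.

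Suppose instead that $w=su$. Since $stu$ has no thin gap, $s$ is not a left descent of the element represented by $u$. By Lemma 6.1 (i), we have $b_sb_u=b_{u'}$, where $u'$ is $u$ with one letter deleted. Then $b_w=b_sb_tb_sb_u=b_{stu'}$, and the previous case applies. ∎

## 7. Proofs of the applications

For $x,y\in W_c$, use (4) to define an integer $d(x,y)$ by
$$
\operatorname{tr}(b_xb_{y^{-1}})=\delta^{-d(x,y)}.
$$

**Proposition 7.1.** *We have $d(x,y)\ge0$, with equality if and only if $x=y$. Furthermore, $d(x,y)=1$ if and only if $x$ and $y$ are linked.*

*Proof.* Define $B_x$ using a reduced word for $x$. Since the $B_s$ are symmetric, (3) gives
$$
2^{-d(x,y)}=|V|^{-1}\operatorname{Tr}(B_xB_y^{\mathsf T}). \tag{6}
$$
So $d$ is unchanged by exchanging its arguments or by inverting both. It is also unchanged by moves, because $b_sb_tb_tb_s=b_sb_s$ for $s\sim t$.

By Lemma 6.2, moves reduce the computation of $d(x,x)$ to the case of a commuting product. Since $\operatorname{tr}(b_A^2)=1$, we get $d(x,x)=0$. The Cauchy–Schwarz inequality applied to (6) now gives $d(x,y)\ge0$.

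Let $x\ne y$. By Lemma 6.4 and symmetry, we may assume that there is some $s\in\mathcal L(y)\setminus\mathcal L(x)$. By Lemma 6.5, we have $b_sb_x=b_{x'}$ with $x'$ linked to $x$. Since $b_{y^{-1}}b_s=\delta b_{y^{-1}}$, the trace property gives
$$
d(x,y)=1+d(x',y)\ge1 .
$$
This proves the first assertion. It also shows that $d(x,y)=1$ forces $x'=y$, in which case $x$ and $y$ are linked.

Conversely, let $(x,y)$ be a covering pair with $y$ the shorter member. A word for $b_xb_{y^{-1}}$ is obtained by inserting one letter into a word for $b_yb_{y^{-1}}$. Lemma 4.3 gives $d(x,y)\le d(y,y)+1=1$. Thus $d=1$ on covering pairs, and hence on linked pairs. ∎

*Proof of Theorem 1.2.* Suppose that $\rho(h)=0$, where $h=\sum_{x\in F}\lambda_xb_x$ and $F\subseteq W_c$ is finite. By Theorem 1.1 (iii), we have $\operatorname{tr}(hb_{y^{-1}})=0$ for all $y\in F$. By Proposition 7.1, the determinant of $(\delta^{-d(x,y)})_{x,y\in F}$ is an integer polynomial in $\delta^{-1}$ with constant term $1$, so it is nonzero. Therefore $h=0$. ∎

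*Proof of Theorem 1.3.* For $d\ge0$, the coefficient of $v^{-1}$ in $\delta^{-d}=v^{-d}(1+v^{-2})^{-d}$ is $1$ if $d=1$, and $0$ otherwise. By Proposition 7.1, it suffices to show that $\tilde\mu$ is $1$ on linked pairs and $0$ on all other pairs in $W_c$. The first statement is immediate from (C).

For the second, suppose that $x<y$ and $\mu(x,y)\ne0$. We show that the pair is linked by induction on $\ell(y)$, following the pattern used for affine type $A$ in [8]. If $\ell(y)-\ell(x)=1$, we have a covering pair.

Otherwise, (C) gives $\ell(y)-\ell(x)\ge3$, $\mathcal L(y)\subseteq\mathcal L(x)$ and $\mathcal R(y)\subseteq\mathcal R(x)$. The element $y$ is not a commuting product, since that would imply $\ell(x)\ge\#\mathcal L(y)=\ell(y)$. By Lemma 6.2, some move shortens $y$ by one. It lengthens $x$ by at most one and preserves $\tilde\mu$. The new pair is linked by induction, and therefore so is $(x,y)$. ∎

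In particular, we recover Graham's result [4] that $\tilde\mu$ takes only the values $0$ and $1$ on $W_c$. By Remark 4.4, each value can be found from the rank of a single matrix over $\mathbb F_2$.

**Example 7.2.** Let $x$ and $y$ have reduced words $2$ and $2132$. Then
$$
\operatorname{tr}(b_xb_{y^{-1}})=\operatorname{tr}(b_2b_2b_3b_1b_2)=\delta^2\operatorname{tr}(b_2b_3b_1)=\delta^{-1},
$$
so $\mu(x,y)=1$. This agrees with the familiar value $P_{x,y}=1+q$.
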